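\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathrm{U}(1)}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\WMult}{\mathrm{WMult}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Inv}{\mathrm{Inv}}
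\newcommand{\cw}{\mathrm{cw}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}^{+}(S^1)}
\newcommand{\Mob}{\mathrm{PSL}_2(\R)}

\title{The Kernel and Image of Transgression\\ for Multiplicative Bundle Gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Transgression turns a multiplicative bundle gerbe with connection over a Lie group $G$ into a central extension of the loop group $LG$. We determine the kernel and the image of this map for every Lie group. For connected $G$, an extension lies in the image if and only if lifts of loops with disjoint supports commute and the action of the M\"obius group lifts. For disconnected $G$ it must also split over the constant loops, and then exactly one obstruction remains, in $H^4(\pi_0G,\U)$. We determine which classes occur as obstructions, and show that they can be non-zero for compact $G$.
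\end{abstract}

\section*{Introduction}

Passing from a manifold to its loop space lowers the degree of a geometrical object by one. A $\U$-bundle with connection becomes a function, its holonomy, and a bundle gerbe with connection becomes a $\U$-bundle. This passage is called transgression. Over a Lie group $G$ one can ask a bundle gerbe to be multiplicative \cite{CJMSW}. It then comes with an isomorphism over $G\times G$ that lifts the product, and with an associator that satisfies a pentagon axiom. Waldorf defined connections on such gerbes. Extending work of Brylinski and McLaughlin \cite{BM1}, he proved that over any Lie group they transgress to central extensions
\[
1\to\U\to E\to LG\to 1
\]
of Fr\'echet Lie groups \cite[Thm.~3.1.7]{W1}. We write $\Mult(G)$ for the group of isomorphism classes of multiplicative bundle gerbes with connection, and $\T$ for transgression. Extensions in the image of $\T$ are called \emph{transgressive}. This article determines the kernel and the image of $\T$, with no assumption on $G$.

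For compact, simple and simply-connected groups every extension is transgressive \cite{PS,W1}. For connected complex semisimple groups, Brylinski and McLaughlin gave a characterization by a reciprocity law \cite{BM1,BM2}, but this law does not characterize transgressive extensions in general \cite{W2}. The closest earlier result is Theorem~A of \cite{W2}. It states that, for connected $G$, an extension is transgressive if and only if it can be equipped with a fusion product and a thin homotopy equivariant structure, subject to compatibility and integrability conditions. An algebraic analogue, in terms of factorization structures, is due to Zhao \cite{Zh}.

Two necessary conditions are deduced in \cite{W2} from these additional structures. A transgressive extension is \emph{local}, or disjoint commutative: lifts of loops with disjoint supports commute. It is also equivariant for the action of $\Diff$ on $LG$. We prove that these two conditions are sufficient. More precisely, for every connected Lie group $G$ (Theorem~\ref{th:connected}):
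\begin{enumerate}
\item[(a)] A central extension of $LG$ is transgressive if and only if it is local and equivariant for the M\"obius group $\Mob\subset\Diff$.
\item[(b)] These extensions are classified by the invariant symmetric bilinear forms $P$ on the Lie algebra such that $P(x,x)\in2\Z$ whenever $\exp x=1$.
\end{enumerate}

Now let $G$ be arbitrary, with group of components $Q$. We call an extension \emph{conformal} if it is local, if its isomorphism class is M\"obius invariant, and if it splits over the constant loops. Let $\Conf(LG)$ be the group of isomorphism classes of conformal extensions. Our main result (Theorem~\ref{th:main}) is an exact sequence
\[
\Omega^2(G)\oplus H^3(Q,\U)\to\Mult(G)\xrightarrow{\ \T\ }\Conf(LG)\xrightarrow{\ o\ }H^4(Q,\U),
\]
together with a determination of the image of $o$. For compact $G$ it takes the form (Corollary~\ref{co:compact})
\[
H^4(BQ,\Z)\to H^4(BG,\Z)\to\Conf(LG)\to H^5(BQ,\Z)\to H^5(BG,\Z).
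\]
The obstruction $o$ cannot be removed: it is non-zero for a one-dimensional subgroup of $\mathrm{U}(2)$ (Example~\ref{ex:pauli}).

The reason for the obstruction is that transgression never uses the pentagon axiom. In Section~\ref{sec:geo} we drop this axiom, and show that the resulting \emph{weakly multiplicative} bundle gerbes transgress to conformal extensions. In Section~\ref{sec:coh} we compare them with the multiplicative ones. Section~\ref{sec:inv} contains the main step: every conformal extension comes from a weakly multiplicative bundle gerbe, which is unique up to a $2$-form (Theorem~\ref{th:iso}). Section~\ref{sec:app} treats connected, semisimple and compact groups.

\section{Geometrical Definition}\label{sec:geo}

Throughout, $G$ is a finite-dimensional Lie group with Lie algebra $\g$, identity component $N$ and group of components $Q=G/N$. The space of $\Ad_G$-invariant symmetric bilinear forms on $\g$ is denoted $\Inv(G)$. We put $S^1=\R/\Z$ and $LG=C^\infty(S^1,G)$, and we regard $G$ as the subgroup of constant loops. Thus $LG=LN\cdot G$. The Lie algebra of $\U$ is identified with $\R$ by $t\mapsto e^{2\pi it}$. Central extensions are Fr\'echet Lie groups and principal $\U$-bundles. Their isomorphisms are smooth and fix $\U$; splittings and characters are smooth.

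We use the notation of \cite{W1}. All bundle gerbes carry connections, and all $1$-isomorphisms preserve them. The trivial bundle gerbe with curving $\rho$ is $\cI_\rho$. Two $1$-isomorphisms with the same source and target differ by a flat $\U$-bundle, naturally under pullback, and they are $2$-isomorphic if and only if this flat bundle is trivial \cite[Sec.~1]{W1}. Indices denote pullbacks to powers of $G$; for instance, $\cG_{12}$ is the pullback along $(g_1,g_2)\mapsto g_1g_2$. The alternating sum of the pullbacks along the face maps $G^{k+1}\to G^k$ is denoted $\Delta$.

\begin{definition}
A \emph{weakly multiplicative bundle gerbe} over $G$ is a bundle gerbe $\cG$ over $G$ together with a $1$-isomorphism
\[
\cM:\cG_1\otimes\cG_2\to\cG_{12}\otimes\cI_\rho,\qquad \rho\in\Omega^2(G^2),\quad\Delta\rho=0,
\]
such that there exists a $2$-isomorphism
\begin{equation}\label{eq:alpha}
\alpha:\cM_{12,3}\circ(\cM_{1,2}\otimes\id)\Rightarrow\cM_{1,23}\circ(\id\otimes\cM_{2,3})
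\end{equation}
over $G^3$. Two of them are \emph{isomorphic} if $\rho=\rho'$ and there is a $1$-isomorphism $\cA:\cG\to\cG'$ with $\cA_{12}\circ\cM\cong\cM'\circ(\cA_1\otimes\cA_2)$.
\end{definition}

The isomorphism classes form an abelian group $\WMult(G)$ under the tensor product. A multiplicative bundle gerbe with connection in the sense of \cite{W1} is a pair $(\cG,\cM)$ as above together with a choice of $\alpha$ that satisfies the pentagon axiom. Forgetting $\alpha$ is a homomorphism $\Mult(G)\to\WMult(G)$.

\begin{example}
A $2$-form $\varphi$ on $G$ defines the multiplicative bundle gerbe $(\cI_\varphi,\id,\id)$ with $\rho=\Delta\varphi$. This gives homomorphisms from $\Omega^2(G)$ to $\Mult(G)$ and $\WMult(G)$.
\end{example}

Let $\theta$ and $\bar\theta$ be the left and right invariant Maurer-Cartan forms. For $P\in\Inv(G)$ let $H_P$ be the bi-invariant $3$-form with $H_P(x,y,z)=\frac12P(x,[y,z])$ on $\g$, and let
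\[
\rho_P:=\tfrac12P(\theta_1\wedge\bar\theta_2)\in\Omega^2(G^2).
\]
These forms satisfy $\dd H_P=0$, $\Delta H_P=\dd\rho_P$ and $\Delta\rho_P=0$. We say that $(\cG,\cM)$ has \emph{level} $P$ if $\cG$ has curvature $H_P$ and $\rho=\rho_P$. The multiplicative bundle gerbes of level $P$ are the Chern-Simons theories with polynomial $P$ of \cite[Sec.~3.2]{W1}.

Next we recall transgression from \cite[Sec.~3.1]{W1}. A bundle gerbe $\cG$ over a manifold $M$ determines a principal $\U$-bundle $\T_\cG$ over $LM$. Its fibre at $\gamma$ consists of the $2$-isomorphism classes of trivializations $\gamma^*\cG\to\cI_0$. A $1$-isomorphism $\cA$ induces a bundle isomorphism $\T_\cA$ that depends only on the $2$-isomorphism class of $\cA$. The construction respects composition, tensor products and pullbacks, and $\T_{\cI_\rho}$ has a canonical section. For a flat bundle $L$ the definitions give
\begin{equation}\label{eq:twist}
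\T_{L\otimes\cA}=\T_\cA\cdot\Hol_L^{-1}.
\end{equation}

The bundle $\T_\cG$ also has a connection. To fix signs, we let the trivial bundle with connection form $a$ have holonomy $\exp(2\pi i\int\gamma^*a)$; the other convention replaces $\T_\cG$ by its dual. For a $2$-form $\omega$ on a manifold we define a $1$-form on its loop space by
\[
\hat\omega_\gamma(X):=\int_{S^1}\omega(X(t),\gamma'(t))\,\dd t .
\]
Then $\mathrm{dlog}\,\Hol_L=\hat F$ for a bundle $L$ of curvature $F$. Let $\tilde\gamma(t):=(t,\gamma(t))$. A trivialization $\mathcal S:\mathrm{pr}_M^*\cG\to\cI_\omega$ over an open set $O\subset S^1\times M$ gives a smooth local section $\gamma\mapsto\tilde\gamma^*\mathcal S$ of $\T_\cG$, and the domains of these sections cover $LM$. The quotient of two such sections is the holonomy along $\tilde\gamma$ of a bundle of curvature $\omega_1-\omega_2$. Hence there is a unique connection on $\T_\cG$ for which each of these sections has the connection form $\hat\omega_{\tilde\gamma}$. By this description it is preserved by all $\T_\cA$ and compatible with tensor products and pullbacks. The canonical section of $\T_{\cI_\rho}$ has the connection form $\hat\rho$.

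For $M=G$, any $1$-isomorphism $\cM:\cG_1\otimes\cG_2\to\cG_{12}\otimes\cI_\rho$ transgresses to a product on $\T_\cG$ that covers the product of $LG$.

\begin{lemma}\label{lem:assoc}
Let $\Delta\rho=0$. This product is associative if and only if $(\cG,\cM)$ is weakly multiplicative. In that case $\T_\cG$ is a central extension of $LG$.
\end{lemma}

\begin{proof}
The two sides of \eqref{eq:alpha} differ by a flat bundle over $G^3$, and they transgress to the two triple products. By \eqref{eq:twist} these agree if and only if the flat bundle has trivial holonomy, that is, if and only if $\alpha$ exists. An associative product makes $\T_\cG$ a central extension by Grothendieck's correspondence, see \cite[Sec.~3.1]{W1}.
\end{proof}

Thus $\T$ is a homomorphism from $\WMult(G)$ to the group of isomorphism classes of central extensions of $LG$. It vanishes on $\Omega^2(G)$. The support of a loop $\gamma$ is the closure of $\{t\mid\gamma(t)\neq1\}$.

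\begin{definition}
A central extension $E$ of $LG$ is \emph{conformal} if it has the following properties.
\begin{enumerate}
\item[(L)] It is \emph{local}: lifts of two loops supported in disjoint closed intervals commute.
\item[(M)] For each $\phi\in\Mob$, the map $\gamma\mapsto\gamma\circ\phi$ lifts to a Lie group automorphism of $E$ that fixes $\U$.
\item[(C)] The restriction $E|_G$ to the constant loops splits.
\end{enumerate}
It is \emph{equivariant} for $\Mob$ or $\Diff$ if the action of this group on $LG$ lifts to a smooth action on $E$ by automorphisms that fix $\U$.
\end{definition}

For multiplicative bundle gerbes, the locality and equivariance in the next statement are due to Waldorf \cite{W2}. We give direct proofs.

\begin{proposition}\label{prop:nec}
If $(\cG,\cM)$ is weakly multiplicative, then $\T_\cG$ is conformal and $\Diff$-equivariant. It has a canonical splitting $\sigma:G\to\T_\cG$, which is horizontal.
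\end{proposition}

\begin{proof}
Over a point $g\in G$ all trivializations of $\cG$ are $2$-isomorphic. Let $\sigma(g)$ be their pullback to $S^1$. The product $\sigma(g)\sigma(h)$ is again pulled back from a point, so it equals $\sigma(gh)$. Locally, $\sigma$ is the restriction of a section $\gamma\mapsto\tilde\gamma^*\mathcal S$ with $\mathcal S$ and $\omega$ pulled back from an open subset of $G$. Hence $\sigma$ is smooth. It is horizontal because $\gamma'=0$ for constant loops.

A diffeomorphism $\phi\in\Diff$ acts on $\T_\cG$ by pulling back trivializations. This respects the product and the $\U$-action. To check smoothness, take local sections at $\gamma$ and $\gamma\circ\phi$, given by trivializations over $O_1$ and $O_2$. Over $\{(u,t,g)\mid(u,g)\in O_1,\ (t,g)\in O_2\}$ these trivializations differ by a bundle with connection. The action is given by its holonomy along $t\mapsto(\phi(t),t,\gamma(\phi(t)))$, which is smooth in $(\phi,\gamma)$.

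It remains to prove (L). Let $J\subset S^1$ be open, and let $u,v:J\to G$ be smooth maps that commute pointwise. Then $(u,v)^*\cM$ and, after exchanging the factors, $(v,u)^*\cM$ are $1$-isomorphisms $u^*\cG\otimes v^*\cG\to(uv)^*\cG$. They differ by a flat bundle $B(u,v)$ over $J$, compatibly with restriction. For $J=S^1$ its holonomy is, up to inversion, the commutator of lifts of $u$ and $v$. If $\gamma$ and $\eta$ have disjoint supports, then
\[
B(\gamma,\eta)\otimes B(1,1)\cong B(\gamma,1)\otimes B(1,\eta).
\]
Indeed, the two sides are equal outside the support of $\eta$, and equal up to the order of the factors outside the support of $\gamma$. These identifications agree on the overlap, since the flip of $B(1,1)\otimes B(1,1)$ is the identity. Lifts of $1$ are central, so three of the four bundles have trivial holonomy. Hence so does $B(\gamma,\eta)$.
\end{proof}

\section{Cohomological Classification}\label{sec:coh}

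\subsection{Curvature Forms}

Let $M^3_\R(G)$ be the space of pairs $(H,\rho)\in\Omega^3(G)\oplus\Omega^2(G^2)$ with $\dd H=0$, $\Delta H=\dd\rho$ and $\Delta\rho=0$. Such a pair is a cocycle in the simplicial de Rham complex and has a class $[H,\rho]\in H^4(BG,\R)$. We put $\cw(P):=[H_P,\rho_P]$. In \cite[Sec.~2]{W1}, the group $\Mult(G)$ is identified with a Deligne cohomology group $H^3(BG,\mathcal D^{bi}(2))$, and the following long exact sequence is established in the course of the classification:
\begin{multline}\label{eq:les}
0\to H^3(BG,\U)\to\Mult(G)\to M^3_\R(G)\\
\to H^4(BG,\U)\to H^4(BG,\mathcal D^{bi}(2)).
\end{multline}
A gerbe is sent to its curvature forms, and a pair $(H,\rho)$ to the image $\exp[H,\rho]$ of its class under $\R\to\U$.

We also use Bott's theorem \cite{Bo}: for every Lie group, the $p$-th cohomology of the complex $(\Omega^q(G^\bullet),\Delta)$ is the continuous cohomology $H^{p-q}_{\mathrm{ct}}(G,S^q\g^*)$. In particular it vanishes for $p<q$, and for compact $G$ it vanishes for all $p\ne q$. The following consequence is in essence known; compare \cite{TD}.

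\begin{lemma}\label{lem:forms}
The map $\Inv(G)\oplus\Omega^2(G)\to M^3_\R(G)$, $(P,\varphi)\mapsto(H_P+\dd\varphi,\rho_P+\Delta\varphi)$, is an isomorphism. The class of this pair is $\cw(P)$.
\end{lemma}

\begin{proof}
At $(1,1)\in G^2$, the value of $\rho_P+\Delta\varphi$ on $(x,0)$ and $(0,y)$ is $\frac12P(x,y)-\varphi(x,y)$. Its symmetric part determines $P$. So $P\mapsto\rho_P$ embeds $\Inv(G)$ into the second cohomology of $\Omega^2(G^\bullet)$. By Bott's theorem both spaces have the same dimension, and $\Delta$ is injective on $\Omega^2(G)$ and $\Omega^3(G)$. Hence for $(H,\rho)\in M^3_\R(G)$ there are unique $P$ and $\varphi$ with $\rho=\rho_P+\Delta\varphi$. The form $H-H_P-\dd\varphi$ is $\Delta$-closed, so it vanishes. Finally, $(\dd\varphi,\Delta\varphi)$ is the coboundary of $\varphi$.
\end{proof}

In particular, every class in $\WMult(G)/\Omega^2(G)$ has a representative of some level $P$. We call $P$ \emph{even} if $P(x,x)\in2\Z$ for all $x\in\g$ with $\exp x=1$.

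\begin{lemma}\label{lem:conn}
Let $N$ be a connected Lie group, and let $P\in\Inv(N)$ be even. Up to isomorphism there is exactly one multiplicative bundle gerbe of level $P$ over $N$.
\end{lemma}

\begin{proof}
The space $BN$ is simply-connected and $\pi_3(BN)=\pi_2(N)=0$. The Hurewicz theorem gives $H_3(BN,\Z)=0$, and so $H^3(BN,\U)=0$. Uniqueness follows from \eqref{eq:les}.

For existence we have to show that $\cw(P)$ is integral. Let $K\subset N$ be a maximal compact subgroup, with maximal torus $T$ and Weyl group $W$. Then $BK\simeq BN$, restriction from $BK$ to $BT$ is injective in real cohomology, and $H^4(BK,\Z)=H^4(BT,\Z)^W$ by \cite[Thm.~6]{He}. So it suffices to check integrality on $BT$. Here $H^4(BT,\Z)$ is the group of integer-valued quadratic forms on $\mathrm{Hom}(\R/\Z,T)$, so it suffices to check it along each homomorphism $u\mapsto\exp(ux)$ from $\R/\Z$. The pair $(H_P,\rho_P)$ pulls back to $(0,\frac12P(x,x)\,\dd u_1\wedge\dd u_2)$. Up to sign, $\dd u_1\wedge \dd u_2$ is the cup square of $\dd u$, which represents a generator of $H^2(B(\R/\Z),\Z)$. The pullback is therefore integral.
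\end{proof}

\subsection{The Pentagon Class}

We recall the local data of \cite[Sec.~2.2]{W1}, written additively. A cochain of degree three is a tuple $(a,\mu,\xi,\rho)$. Here $a$, $\mu$, $\xi$ are Deligne cochains of degrees $0,1,2$ over $G^3$, $G^2$, $G$, and $\rho$ is a $\Delta$-closed $2$-form. With $\mathrm D$ the Deligne differential, the total differential in degrees two and three is
\begin{align*}
\mathbf D(h,\zeta)&=(\Delta h,\ \mathrm Dh+\Delta\zeta,\ -\mathrm D\zeta,\ 0),\\
\mathbf D(a,\mu,\xi,\rho)&=(\Delta a,\ \Delta\mu-\mathrm Da,\ \mathrm D\mu+\Delta\xi-(0,0,\rho),\ -\mathrm D\xi).
\end{align*}
The vanishing of the last three components of $\mathbf D(a,\mu,\xi,\rho)$ says that $\xi,\mu,a$ are local data of $\cG,\cM,\alpha$. The pentagon axiom is $\Delta a=0$. Two pairs $(\cG,\cM)$ are isomorphic if and only if, over sufficiently fine covers, their data $(\mu,\xi,\rho)$ differ by the last three components of some $\mathbf D(h,\zeta)$.

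A $\mathrm D$-closed $0$-cochain over $G^k$ is a locally constant function, that is, a map $Q^k\to\U$. In this way the bar complex $C^\bullet(Q,\U)$ is a subcomplex of the total complex. If $x=(a,\mu,\xi,\rho)$ describes a weakly multiplicative bundle gerbe with some choice of $\alpha$, then $\mathrm D\Delta a=\Delta\Delta\mu=0$. So $\mathbf Dx=(\Delta a,0,0,0)$ is a $4$-cocycle of $Q$. We call its class $o(\cG,\cM)$ the \emph{pentagon class}. An obstruction of the same kind is familiar from group extensions of fusion categories \cite{ENO}.

\begin{proposition}\label{prop:pent}
The pentagon class is well defined, and the sequence
\begin{multline*}
H^3(Q,\U)\to\Mult(G)\to\WMult(G)\xrightarrow{\ o\ }H^4(Q,\U)\\
\to H^4(BG,\U)/\exp\cw(\Inv(G))
\end{multline*}
is exact. The first and last maps are pullback along $G\to Q$.
\end{proposition}

\begin{proof}
By the above, $\WMult(G)$ is the group of cochains $x$ of degree three with $\mathbf Dx\in C^4(Q,\U)$, modulo those of the form $\mathbf D(h,\zeta)+(a,0,0,0)$. For the latter, the condition on $\mathbf Dx$ forces $\mathrm Da=0$, so $a\in C^3(Q,\U)$. Thus $\WMult(G)$ is the third cohomology of the quotient of the total complex by $C^\bullet(Q,\U)$, and $o$ is the connecting homomorphism. The long exact sequence of this quotient gives the claim with $H^4(BG,\mathcal D^{bi}(2))$ as the last term. The map to this term factors through $H^4(BG,\U)$. By \eqref{eq:les} and Lemma~\ref{lem:forms}, the kernel of $H^4(BG,\U)\to H^4(BG,\mathcal D^{bi}(2))$ is $\exp\cw(\Inv(G))$.
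\end{proof}

\section{Inverting Transgression}\label{sec:inv}

\subsection{Framings}

Central extensions of $LG$ can have many automorphisms, and their Lie algebras can have cocycles other than the Kac-Moody cocycles \cite{NW}. We control both by imposing the classical formula for the adjoint action of a loop group \cite[Sec.~4.3]{PS}. The Lie algebra of an extension $E$ is denoted $\mathfrak e$. The adjoint action of $E$ on $\mathfrak e$ factors through $LG$.

\begin{definition}
A \emph{framing} of $E$ of level $P\in\Inv(G)$ is a continuous linear section $s:L\g\to\mathfrak e$ such that
\begin{equation}\label{eq:framing}
\Ad_\gamma s(Y)=s(\Ad_\gamma Y)+Z_P(\gamma,Y),\qquad Z_P(\gamma,Y):=\int_{S^1}P(\gamma^{-1}\gamma',Y)\,\dd t,
\end{equation}
for all $\gamma\in LG$ and $Y\in L\g$. A \emph{normalization} is a framing $s$ together with a splitting $\sigma:G\to E$ such that $\dd\sigma=s|_\g$.
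\end{definition}

Differentiating \eqref{eq:framing} shows that the cocycle $[sX,sY]-s[X,Y]$ of a framing is
\[
\omega_P(X,Y):=\int_{S^1}P(X',Y)\,\dd t.
\]
Coboundaries vanish on pairs $(fx,hx)$ with $f,h\in C^\infty(S^1)$ and $x\in\g$, whereas $\omega_P(fx,hx)=P(x,x)\int f'h$. So the level depends only on the isomorphism class of $E$. Framings and normalizations pass to tensor products and duals, and the level is additive.

The next computation uses the description of a central extension by a connection and a $1$-form, as in \cite{MS}.

\begin{lemma}\label{lem:Tnorm}
If $(\cG,\cM)$ has level $P$, then the horizontal lift $s$ at the identity and the splitting $\sigma$ of Proposition~\ref{prop:nec} form a normalization of $\T_\cG$ of level $P$.
\end{lemma}

\begin{proof}
Let $A$ be the connection form and $m$ the product of $\T_\cG$. Since $\T_\cM$ preserves connections, $A_1+A_2-m^*A=\hat\rho_P$. At $(\gamma,\eta)\in LG\times LG$ we have
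\[
\hat\rho_P(\gamma X,Y\eta)=\tfrac12\int_{S^1}\big(P(X,\eta'\eta^{-1})-P(\gamma^{-1}\gamma',Y)\big)\,\dd t.
\]
Let $e$ lie over $\gamma$, and put $v=s(Y)$ and $w=\Ad_\gamma v$, so that $ev=we$. Evaluating on $(0,v)$ at $(e,1)$ gives $A(ev)=\frac12Z_P(\gamma,Y)$. Evaluating on $(w,0)$ at $(1,e)$ gives $A(w)-A(we)=\frac12Z_P(\gamma,Y)$. Hence $A(w)=Z_P(\gamma,Y)$, which is \eqref{eq:framing}. We have $\dd\sigma=s|_\g$ because $\sigma$ is horizontal.
\end{proof}

We write $\mathcal D'$ for the continuous dual of $C^\infty(S^1)$, so that $\mathcal D'\otimes\g^*$ is the dual of $L\g$. Property (M) enters through the following observation.

\begin{lemma}\label{lem:dist}
Let $n\ge0$ and $0\neq S\in\mathcal D'$. Suppose that $\langle S,(\phi')^n\,(f\circ\phi)\rangle=\langle S,f\rangle$ for all $f$ and all $\phi\in\Mob$. Then $n=1$, and $S$ is a multiple of $\dd t$.
\end{lemma}

\begin{proof}
Invariance under rotations makes $S$ a multiple of $\dd t$. Then $\int(\phi')^n(f\circ\phi)=\int f=\int\phi'\,(f\circ\phi)$ for all $f$, so $(\phi')^{n-1}=1$. Some M\"obius transformations have non-constant derivative, so $n=1$.
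\end{proof}

\begin{proposition}\label{prop:framing}
A central extension of $LG$ with properties (L) and (M) has a framing.
\end{proposition}

\begin{proof}
Choose a continuous linear section $s$, with cocycle $\omega$. Property (L) gives
\begin{equation}\label{eq:loc}
\Ad_\gamma s(Y)=s(Y)\quad\text{if $\gamma$ and $Y$ are supported in disjoint closed intervals.}
\end{equation}
If $\Phi$ lifts $\phi\in\Mob$ as in (M), then $s^\phi(Y):=\dd\Phi^{-1}(s(Y\circ\phi))$ is another section. Its cocycle is $\phi^*\omega(X,Y):=\omega(X\circ\phi,Y\circ\phi)$, so $\phi^*\omega-\omega$ is a coboundary.

\emph{Step 1: the Lie algebra cocycle.} For $x,y\in\g$, the form $(f,h)\mapsto\omega(fx,hy)$ is a distribution on $S^1\times S^1$ by the kernel theorem. By \eqref{eq:loc} it is supported on the diagonal. Such a distribution is uniquely a finite sum of transversal derivatives of distributions on the diagonal \cite[Thms.~2.3.5 and~5.2.1]{Ho}. Therefore
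\[
\omega(fx,hy)=\sum_{k=0}^n\langle S_k(x,y),f^{(k)}h\rangle
\]
with unique $S_k\in\mathcal D'\otimes\g^*\otimes\g^*$. A coboundary has only a term with $k=0$.

Suppose $n\geq1$ and $S_n\neq0$. The top coefficient of $\phi^*\omega$ is $f\mapsto\langle S_n,(\phi')^n(f\circ\phi)\rangle$, and it has to equal $S_n$. By Lemma~\ref{lem:dist}, $n=1$ and $S_1$ is constant. So in all cases
\[
\omega(fx,hy)=P(x,y)\int f'h+\langle S_0(x,y),fh\rangle
\]
for a bilinear form $P$. The antisymmetry of $\omega$ and integration by parts show that $P$ is symmetric. For $g\in G$ the cocycle $\Ad_g^*\omega$ is cohomologous to $\omega$, because conjugation by $g$ lifts to $E$. Hence $P\in\Inv(G)$.

Now $\omega_P$ is a $\Diff$-invariant cocycle. It follows that $S_0$ lies in $\mathcal D'\otimes Z^2(\g)$, and that its image in $\mathcal D'\otimes H^2(\g)$ is M\"obius invariant. This image vanishes by Lemma~\ref{lem:dist} with $n=0$. So $\omega-\omega_P$ is a coboundary, and we may change $s$ such that $\omega=\omega_P$.

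\emph{Step 2: loops in $N$.} Define $b(\gamma)\in\mathcal D'\otimes\g^*$ by
\[
b(\gamma)(Y):=\Ad_\gamma s(Y)-s(\Ad_\gamma Y)-Z_P(\gamma,Y).
\]
From $Z_P(\gamma\eta,Y)=Z_P(\gamma,\Ad_\eta Y)+Z_P(\eta,Y)$ we get
\begin{equation}\label{eq:b}
b(\gamma\eta)=b(\gamma)\circ\Ad_\eta+b(\eta).
\end{equation}
The derivative of $b$ at $1$ is $\omega-\omega_P=0$, so $b$ is locally constant by \eqref{eq:b}. Every component of $LN$ contains loops supported in any prescribed interval. By \eqref{eq:loc} it follows that $b(\gamma)(Y)=0$ whenever $\gamma\in LN$ and $Y$ is supported in a short interval. A partition of unity gives $b=0$ on $LN$.

\emph{Step 3: constant loops.} Let $V\subset\g^*$ be the annihilator of $[\g,\g]$; the group $N$ acts trivially on it. For $\nu\in V$ define $\partial\nu:G\to\g^*$ by $\partial\nu(g):=\nu-\nu\circ\Ad_g$. For $f\in C^\infty(S^1)$ define $b_f:G\to\g^*$ by $b_f(g)(x):=b(g)(fx)$.

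The sections $s^\phi$ and $s$ have the same cocycle $\omega_P$. So $\lambda_\phi:=s^\phi-s$ vanishes on commutators, and lies in $\mathcal D'\otimes V$. Computing $\Ad_gs^\phi(Y)-s^\phi(\Ad_gY)$ in two ways gives
\[
b(g)(Y\circ\phi)=b(g)(Y)+\lambda_\phi(Y)-\lambda_\phi(\Ad_gY).
\]
Hence $b_{f\circ\phi}-b_f$ lies in the finite-dimensional space $\partial V$.

Suppose that $b_{f_0}\notin\partial V$ for some $f_0$. Then a finite linear combination $\ell$ of evaluations at pairs $(g,x)$ vanishes on $\partial V$ but not on $b_{f_0}$. The map $f\mapsto\ell(b_f)$ is a non-zero M\"obius invariant distribution, contradicting Lemma~\ref{lem:dist}. So $b_f\in\partial V$ for all $f$. The map $f\mapsto b_f$ is continuous, since finitely many evaluations separate $\partial V$. Composing it with a linear right inverse of $-\partial:V\to\partial V$ gives $\lambda\in\mathcal D'\otimes V$ with $b(g)=\lambda\circ\Ad_g-\lambda$ for all $g\in G$.

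Replacing $s$ by $s+\lambda$ adds $\lambda-\lambda\circ\Ad_\gamma$ to $b(\gamma)$. The new $b$ vanishes on $G$ and on $LN$, and thus on $LG$ by \eqref{eq:b}.
\end{proof}

\begin{lemma}\label{lem:norm}
An extension with a framing and with property (C) has a normalization. Any two normalizations are related by an automorphism of the extension.
\end{lemma}

\begin{proof}
Let $s$ be a framing and $\sigma$ a splitting over $G$. By \eqref{eq:framing}, $\nu:=s|_\g-\dd\sigma$ lies in $(\g^*)^G$. So $Y\mapsto s(Y)-\nu(Y(0))$ is a framing, and it extends $\dd\sigma$.

A character $h$ of $LG$ defines an automorphism of $E$, which takes $(s,\sigma)$ to $(s+\dd h,\sigma\cdot h|_G)$. Let $(s,\sigma)$ and $(s',\sigma')$ be normalizations. Every character of $G$ extends to $LG$ by evaluation at $0$, so we may assume $\sigma=\sigma'$. Then $s'-s$ lies in $\mathcal D'\otimes(\g^*)^G$ and vanishes on constants. Hence $(s'-s)(Y)=\langle S,Y'\rangle$ for some $S\in\mathcal D'\otimes(\g^*)^G$. The map $h(\gamma):=\exp(2\pi i\langle S,\gamma^{-1}\gamma'\rangle)$ is a character of $LG$ with $h|_G=1$ and $\dd h=s'-s$.
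\end{proof}

\subsection{The Identity Component}

The following argument is the one that leads to even lattices for loop groups of tori; compare \cite[Sec.~4.8]{PS}.

\begin{lemma}\label{lem:even}
If a local extension has a framing of level $P$, then $P$ is even.
\end{lemma}

\begin{proof}
Let $\exp x=1$. Choose disjoint closed intervals $I_1,I_2\subset(0,1)$, with $I_1$ on the left. Let $F_j:[0,1]\to\R$ be smooth, equal to $0$ on the left of $I_j$ and to $1$ on the right. Then $\gamma_j:=\exp(F_jx)$ is a loop supported in $I_j$, and $\gamma_2=\gamma_1\exp Y$ with $Y:=(F_2-F_1)x\in L\g$. We have $\Ad_{\gamma_1}Y=Y$ and
\[
Z_P(\gamma_1,Y)=P(x,x)\int F_1'(F_2-F_1)=-\tfrac12P(x,x).
\]
Let $e_1$ lift $\gamma_1$, and let $e(u)$ be the lift of $u\mapsto\exp(uY)$ with $e(0)=1$ and left logarithmic derivative $s(Y)$. By \eqref{eq:framing},
\[
e_1\,e(u)\,e_1^{-1}=e(u)\exp(-\pi iu\,P(x,x)).
\]
The element $e_1e(1)$ lifts $\gamma_2$, so it commutes with $e_1$. Hence $P(x,x)\in2\Z$.
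\end{proof}

We will use a standard construction twice; see \cite{Ne} for the general theory. Let $F$ be a central extension of a Fr\'echet Lie group $H$, with an $\Ad_H$-equivariant continuous linear section $s$ of the Lie algebras. Let $A$ be the left invariant connection on $F$ whose horizontal space at $1$ is the image of $s$. It is closed and bi-invariant, and $m^*A=A_1+A_2$. So the end points of the horizontal paths starting at $1$ form a normal subgroup $\Gamma\subset F$. If $A$ has trivial holonomy over the identity component $H_0$, then $\Gamma$ is the image of a smooth horizontal section over $H_0$. In this case $F$ is the pullback of the central extension $F/\Gamma$ of $H/H_0$.

\begin{lemma}\label{lem:rigid}
Let $N$ be connected. Between any two local extensions of $LN$ with normalizations of the same level there is an isomorphism that preserves the normalizations.
\end{lemma}

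\begin{proof}
Tensoring one extension with the dual of the other gives a local extension $F$ with a normalization $(s,\sigma)$ of level zero. We need a splitting $LN\to F$ with derivative $s$. It will agree with $\sigma$ on $N$, because $N$ is connected.

We apply the above construction. Since $\pi_2(N)=0$, the inclusion $N\to LN$ is an isomorphism on fundamental groups. Over $N$ we have the horizontal section $\sigma$. So the holonomy over the identity component of $LN$ is trivial, and $F/\Gamma$ is a central extension of $\pi_0(LN)$. Any two components contain loops supported in disjoint intervals, so $F/\Gamma$ is abelian by (L). It splits because $\U$ is divisible. The pullback of a splitting to $LN$ has derivative $s$.
\end{proof}

\subsection{The Other Components}

\begin{proposition}\label{prop:surj}
Let $E$ be a local extension of $LG$ with a normalization $(s,\sigma)$ of level $P$. Then $E\cong\T_\cG$ for a weakly multiplicative bundle gerbe $(\cG,\cM)$ of level $P$.
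\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:even} and~\ref{lem:conn} there is a multiplicative bundle gerbe $(\cG^0,\cM^0,\alpha^0)$ of level $P$ over $N$. Let $E^0$ be its transgression, with the normalization $(s^0,\sigma^0)$ of Lemma~\ref{lem:Tnorm}. By Lemma~\ref{lem:rigid} we may identify $E^0$ with $E|_{LN}$ in such a way that $s^0=s$ and $\sigma^0=\sigma|_N$.

Choose a representative $\tilde q\in G$ for each $q\in Q$, and let $c_q:N\to N$ be conjugation by $\tilde q$. The pullback of $(\cG^0,\cM^0,\alpha^0)$ along $c_q$ again has level $P$. So Lemma~\ref{lem:conn} provides a multiplicative $1$-isomorphism $\cA_q:\cG^0\to c_q^*\cG^0$. Its transgression is a group automorphism of $E^0$ that covers $Lc_q$. It preserves the connection, and hence takes $s(Y)$ to $s(\Ad_{\tilde q}Y)$. By \eqref{eq:framing}, so does conjugation by $\sigma(\tilde q)$. The two automorphisms therefore differ by a locally constant character of $LN$. This is a character of $\pi_1(N)$, and thus the holonomy of a flat bundle over $N$. Using \eqref{eq:twist}, we change $\cA_q$ by a flat bundle such that
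\begin{equation}\label{eq:conj}
\T_{\cA_q}(e)=\sigma(\tilde q)\,e\,\sigma(\tilde q)^{-1}\qquad\text{for all }e\in E^0.
\end{equation}

Define $r:G\to N$ by $r(n\tilde q):=n$, and put $\cG:=r^*\cG^0$. Its curvature is $H_P$, by right invariance. We define $\cM$ on each component of $G^2$. Write its points as $(n_1\tilde q_1,n_2\tilde q_2)$, and put
\[
n_3:=c_{q_1}(n_2),\qquad z:=\tilde q_1\tilde q_2\,(\widetilde{q_1q_2})^{-1}\in N.
\]
Then $r$ takes the product of the two points to $n_1n_3z$. We regard $n_1,n_2,n_3$ as maps to $N$, and $z$ as a constant map. The invariance of $P$ gives $(n_1,n_3)^*\rho_P=\rho_P$, and we have $(n_1n_3,z)^*\rho_P=0$. Let $\cM$ be the composite
\begin{align*}
n_1^*\cG^0\otimes n_2^*\cG^0
&\xrightarrow{\ \id\otimes n_2^*\cA_{q_1}\ }n_1^*\cG^0\otimes n_3^*\cG^0
\xrightarrow{\ (n_1,n_3)^*\cM^0\ }(n_1n_3)^*\cG^0\otimes\cI_{\rho_P}\\
&\cong(n_1n_3)^*\cG^0\otimes z^*\cG^0\otimes\cI_{\rho_P}
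\xrightarrow{\ (n_1n_3,z)^*\cM^0\ }(n_1n_3z)^*\cG^0\otimes\cI_{\rho_P}.
\end{align*}
The unlabelled isomorphism comes from a trivialization of $\cG^0$ over the point $z$.

For $\gamma\in LN$, the fibre of $\T_\cG$ over $\gamma\tilde q$ is the fibre of $E^0$ over $\gamma$. So the elements of $\T_\cG$ are pairs $(e,q)\in E^0\times Q$. By construction, $\cM$ transgresses to the product
\[
(e_1,q_1)(e_2,q_2)=\big(e_1\,\T_{\cA_{q_1}}(e_2)\,\sigma^0(z),\ q_1q_2\big).
\]
By \eqref{eq:conj}, the bundle isomorphism $\T_\cG\to E$, $(e,q)\mapsto e\,\sigma(\tilde q)$, takes this product to the product of $E$. In particular it is associative, so $(\cG,\cM)$ is weakly multiplicative by Lemma~\ref{lem:assoc}.
\end{proof}

\begin{proposition}\label{prop:inj}
A weakly multiplicative bundle gerbe $(\cG,\cM)$ of level $P$ is trivial if the extension $\T_\cG$ is trivial.
\end{proposition}

\begin{proof}
The trivial extension has level zero, so $P=0$ by Lemma~\ref{lem:Tnorm}. The restriction of $(\cG,\cM)$ to $N$ comes from $\Mult(N)$ by Proposition~\ref{prop:pent}, and is therefore trivial by Lemma~\ref{lem:conn}. Pulling back $\cM$ along $n\mapsto(n,\tilde q)$ shows that $\cG$ is trivial over each component $N\tilde q$. So we may assume that $\cG=\cI_0$, and that $\cM$ is a flat bundle over $G^2$ which is trivial over $N^2$. Then $\T_\cG=LG\times\U$, with the trivial connection and the group cocycle $\Hol_\cM^{-1}$.

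By Lemma~\ref{lem:norm}, $\T_\cG$ has a splitting $\gamma\mapsto(\gamma,f(\gamma))$ that induces the normalization of Lemma~\ref{lem:Tnorm}. This means that $f|_G=1$, that $\dd f$ vanishes at $1$, and that
\begin{equation}\label{eq:f}
f(\gamma\eta)=f(\gamma)f(\eta)\Hol_\cM(\gamma,\eta)^{-1}.
\end{equation}
Since $\Hol_\cM$ is locally constant, so is $f$. On $LN$ it is a character, hence a character of $\pi_1(N)$. For $\gamma\in LN$ we have $f(\gamma\tilde q)=f(\gamma)\Hol_\cM(\gamma,\tilde q)^{-1}$, which is again a character of $\pi_1(N)\cong\pi_1(N\tilde q)$. So $f$ is the holonomy of a flat bundle $L$ over $G$. By \eqref{eq:f}, $L_{12}\otimes\cM\cong L_1\otimes L_2$. Thus $L$ is an isomorphism from $(\cI_0,\cM)$ to $(\cI_0,\id)$.
\end{proof}

We have now proved that transgression can be inverted.

\begin{theorem}\label{th:iso}
For every Lie group $G$, transgression is an isomorphism
\[
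\WMult(G)/\Omega^2(G)\ \cong\ \Conf(LG).
\]
\end{theorem}

\begin{proof}
The map is defined by Proposition~\ref{prop:nec}. It is injective by Lemma~\ref{lem:forms} and Proposition~\ref{prop:inj}. It is surjective by Proposition~\ref{prop:framing}, Lemma~\ref{lem:norm} and Proposition~\ref{prop:surj}.
\end{proof}

The pentagon class vanishes on $\Omega^2(G)$. By Theorem~\ref{th:iso} it is therefore an invariant $o(E)$ of conformal extensions. Together with Proposition~\ref{prop:pent} we obtain our main result.

\begin{theorem}\label{th:main}
For every Lie group $G$ with group of components $Q$, the sequence
\begin{multline*}
\Omega^2(G)\oplus H^3(Q,\U)\to\Mult(G)\xrightarrow{\ \T\ }\Conf(LG)\xrightarrow{\ o\ }H^4(Q,\U)\\
\to H^4(BG,\U)/\exp\cw(\Inv(G))
\end{multline*}
is exact. In particular, a central extension $E$ of $LG$ is transgressive if and only if it is conformal and $o(E)=0$.
\end{theorem}

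\section{Applications}\label{sec:app}

\subsection{Equivariant Extensions}

Property (M) asks for a lift of each single M\"obius transformation. If the lifts form a smooth action, then (C) can fail only through the group of components.

\begin{proposition}\label{prop:equiv}
A central extension $E$ of $LG$ is local and $\Mob$-equivariant if and only if it is the tensor product of a conformal extension and the pullback of a central extension of $Q$. In this case it is $\Diff$-equivariant.
\end{proposition}

\begin{proof}
Conformal extensions are $\Diff$-equivariant by Theorem~\ref{th:iso} and Proposition~\ref{prop:nec}. Pullbacks along $LG\to Q$ are local and $\Diff$-equivariant.

Conversely, let $E$ be local and $\Mob$-equivariant. It has a framing $s$ by Proposition~\ref{prop:framing}. Let $\ev:LG\to G$ be evaluation at $0$, and put $F:=\ev^*(E|_G)$. This extension is local, and $s|_\g$ induces a framing of $F$ of level zero. So $E\otimes F^{-1}$ is local and framed, and its tautological splitting over $G$ completes the framing to a normalization. By Propositions~\ref{prop:surj} and~\ref{prop:nec} it is conformal and equivariant. Hence $F$ is $\Mob$-equivariant. It remains to show that $E|_G$ is pulled back from $Q$.

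Let $A$ be the closed bi-invariant connection on $E|_G$ defined by $s|_\g$, and let $A^F$ be its pullback to $F$. A M\"obius vector field $v(t)\partial_t$ induces a vector field $v_F$ on $F$. The function $h_v:=A^F(v_F)$ descends to $LG$. It is a smooth homomorphism $LG\to\R$, because the action is by automorphisms and $m^*A^F=A^F_1+A^F_2$. Its derivative $\lambda_v$ thus lies in $\mathcal D'\otimes(\g^*)^G$. From $\dd A^F=0$ we get
\[
A^F([v_F,w_F])=v_F(h_w)-w_F(h_v)=\lambda_w(v\,\gamma^{-1}\gamma')-\lambda_v(w\,\gamma^{-1}\gamma')
\]
over $\gamma\in LG$. For $v=\cos2\pi t$ and $w=\sin2\pi t$ the bracket is a non-zero multiple of the generator $\partial_t$ of rotations. Therefore $h_{\partial_t}(\gamma)=\langle S,\gamma^{-1}\gamma'\rangle$ for some $S\in\mathcal D'\otimes(\g^*)^G$. Put $\nu:=\langle S,1\rangle\in(\g^*)^G$.

Take $\gamma\in LN$ and a point of $F$ over $\gamma$. Its orbit under rotations is a closed curve in $F$, whose image in $E|_G$ is a closed lift of $\gamma$. The integral of $A$ over this lift is
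\[
\int_0^1h_{\partial_t}(\gamma(\,\cdot+u))\,\dd u=\int_{S^1}\nu(\gamma^{-1}\gamma')\,\dd t .
\]
So the connection $A-\nu(\theta)$ has trivial holonomy over $N$. It belongs to the $\Ad_G$-equivariant section $s|_\g+\nu$. By the construction before Lemma~\ref{lem:rigid}, $E|_G$ is pulled back from $Q$.
\end{proof}

\begin{theorem}\label{th:connected}
Let $G$ be a connected Lie group. For a central extension $E$ of $LG$ the following are equivalent:
\begin{enumerate}
\item[(1)] $E$ is transgressive.
\item[(2)] $E$ is conformal.
\item[(3)] $E$ is local and $\Diff$-equivariant.
\item[(4)] $E$ is local and $\Mob$-equivariant.
\end{enumerate}
The level is an isomorphism from the group of isomorphism classes of these extensions onto the group of even forms in $\Inv(G)$.
\end{theorem}

\begin{proof}
Since $Q$ is trivial, (1) and (2) are equivalent by Theorem~\ref{th:main}, and (2), (3), (4) by Proposition~\ref{prop:equiv}. The level is injective by Lemmas~\ref{lem:norm} and~\ref{lem:rigid}. Its image is given by Lemmas~\ref{lem:even}, \ref{lem:conn} and~\ref{lem:Tnorm}.
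\end{proof}

For compact simple groups, all central extensions of $LG$ were classified by Toledano Laredo \cite{TL}. For semisimple groups, locality was studied by Ludewig and Waldorf \cite{LW}, who show that it is automatic in the simply-connected case. For these groups we need no assumption on reparametrizations.

\begin{corollary}
If $\g$ is semisimple, then (L) and (C) imply (M). In particular, for $G$ connected and semisimple, a central extension of $LG$ is transgressive if and only if it is local and splits over the constant loops.
\end{corollary}

\begin{proof}
We check that Proposition~\ref{prop:framing} holds without (M). Every continuous cocycle on $L\g$ is cohomologous to $\omega_P$ for some $P\in\Inv(N)$; see \cite{NW} and \cite[Sec.~2.2]{LW}. As in Step~1, $P$ is $G$-invariant. Step~2 does not use (M). For $g\in G$ and $\gamma\in LN$, equation \eqref{eq:b} gives $b(g)\circ\Ad_\gamma=b(g\gamma g^{-1}\cdot g)=b(g)$. So $b(g)$ vanishes on $[L\g,L\g]=L\g$, and $s$ is a framing. Now apply Lemma~\ref{lem:norm} and Propositions~\ref{prop:surj} and~\ref{prop:nec}.
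\end{proof}

\begin{example}
None of the three properties follows from the other two, even for compact connected groups.
\begin{enumerate}
\item[(a)] For $G=\U^2$, pull back a non-abelian central extension of $\pi_0(LG)=\Z^2$. The result is $\Diff$-equivariant and satisfies (C), but is not local.
\item[(b)] For $G=\R/\Z$, the group cocycle $\exp(2\pi i\int\gamma'\eta'')$ defines an extension with (L) and (C). Its Lie algebra cocycle has order three, so (M) fails by Step~1 of Proposition~\ref{prop:framing}. This extension is equivariant for rotations, so $\Mob$ cannot be replaced by the rotation group.
\item[(c)] For $G=\mathrm{SO}(3)$, the pullback of $\mathrm U(2)\to\mathrm{SO}(3)$ along $\ev$ is local and violates (C). It satisfies (M): a lift of $\phi$ is given by parallel transport along $\gamma$ over a fixed arc from $0$ to $\phi(0)$, for the flat connection defined by $\mathrm{SU}(2)$.
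\end{enumerate}
\end{example}

\subsection{Disconnected Groups}

\begin{corollary}
If the homomorphism $G\to Q$ splits, then every conformal extension of $LG$ is transgressive.
\end{corollary}

\begin{proof}
Pullback along a splitting $Q\to G$ annihilates every $\cw(P)$. So it is a left inverse of the last map in Theorem~\ref{th:main}, and $o=0$.
\end{proof}

This applies, for instance, to $\mathrm O(p,q)$ and $\mathrm{GL}_n(\R)$. For compact groups the whole sequence can be written in integral cohomology.

\begin{corollary}\label{co:compact}
For every compact Lie group $G$ there is an exact sequence
\[
H^4(BQ,\Z)\to H^4(BG,\Z)\xrightarrow{\ \T\ }\Conf(LG)\xrightarrow{\ o\ }H^5(BQ,\Z)\to H^5(BG,\Z),
\]
whose outer maps are pullbacks. So all conformal extensions of $LG$ are transgressive if and only if the last map is injective.
\end{corollary}

\begin{proof}
The multiplicative class is an isomorphism $\Mult(G)/\Omega^2(G)\cong H^4(BG,\Z)$ \cite[Sec.~2.3]{W1}. Since $Q$ is finite, the Bockstein homomorphism identifies $H^k(Q,\U)$ with $H^{k+1}(BQ,\Z)$ for $k>0$. By Bott's theorem, the components of a simplicial de Rham $4$-cocycle in $\Omega^0(G^4)$ and $\Omega^1(G^3)$ can be removed by coboundaries. Hence $\cw(\Inv(G))=H^4(BG,\R)$ by Lemma~\ref{lem:forms}. The Bockstein homomorphism therefore embeds the last term of Theorem~\ref{th:main} into $H^5(BG,\Z)$.
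\end{proof}

\begin{example}\label{ex:pauli}
Let $G\subset\mathrm U(2)$ be generated by the scalars and the matrices
\[
\begin{pmatrix}0&1\\1&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
It is a non-abelian central extension of $Q=(\Z/2)^2$ by $\U$. So $BG$ is the homotopy fibre of the non-zero class $e\in H^3(BQ,\Z)\cong\Z/2$, and $e$ pulls back to zero on $BG$. Write $H^*(BQ,\Z/2)=\Z/2[x,y]$, and let $\beta$ be the integral Bockstein homomorphism. Then $e=\beta(xy)$. The class $\beta(x)\cup e\in H^5(BQ,\Z)$ reduces modulo two to $x^2(x^2y+xy^2)\neq0$, and it pulls back to zero on $BG$. By Corollary~\ref{co:compact} it is the pentagon class of a conformal extension of $LG$. This extension is local, $\Diff$-equivariant and split over the constant loops, but it is not transgressive.
\end{example}

\end{document}
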